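# Global Stability of Complex Balanced Networks with Arbitrary Product-Form Kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract**

In Sontag's theory of chemical networks, each concentration $x_k$ enters the reaction rates through an increasing function $\theta_k(x_k)$, and global stability is obtained in classes without boundary equilibria. We prove that every positive solution converges to the positive equilibrium of its class, with no condition on the boundary, for all complex balanced networks and all continuous increasing $\theta_k$. Thus the global attractor conjecture, recently settled for mass action, holds for every product-form kinetics. We also obtain linear overshoot and input-to-state estimates, with a constant that depends on neither the kinetics nor the rate constants. A counterexample shows that the product form cannot be replaced by convexity of the free energy.

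## 1 Introduction

Consider the following variant of McKeithan's proofreading model [14], in which the receptor $T$ also renews itself:

$$
\begin{aligned}
\dot T&=-k_1\hat T\hat M+\textstyle\sum_{i=0}^N k_{-1,i}\hat C_i+k_+\hat T-k_-\hat T^2\\
\dot M&=-k_1\hat T\hat M+\textstyle\sum_{i=0}^N k_{-1,i}\hat C_i\\
\dot C_0&=k_1\hat T\hat M-(k_{-1,0}+k_{p,0})\hat C_0\\
\dot C_i&=k_{p,i-1}\hat C_{i-1}-(k_{-1,i}+k_{p,i})\hat C_i,\qquad 1\le i\le N.
\end{aligned}
$$

Here $k_{p,N}=0$ and the other constants are positive. The symbol $\hat X=\theta_X(X)$ denotes an increasing function of the concentration $X$, such as a power or a Hill function. For each total amount of ligand there is an equilibrium with no receptor at all. Can a positive solution approach it? Does the answer depend on the functions $\theta_X$?

Sontag [18] studied weakly reversible networks of deficiency zero with kinetics of this kind. His main theorem gives a unique positive equilibrium in each positive class. It is locally stable, and it is globally stable if the class has no boundary equilibria. Local stability extends to all complex balanced networks with such kinetics [19], and Chaves [2] studied time-varying rates.

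For mass action, $\theta_k(y)=y$, convergence in the presence of boundary equilibria is Horn's global attractor conjecture [10, 11]. Important cases were proved in [1, 5, 8], and Craciun [3] gave an argument for the general case using toric differential inclusions. In 2026, OpenAI proved boundedness, persistence [15] and permanence [16] for all weakly reversible mass-action systems with constant rates, which implies the conjecture. See [12, 13] for formally verified versions. These results concern monomial rates. The construction in [15], for instance, writes $x_k=h^{p_k}$ and reads the relative sizes of the concentrations from their logarithms. For general $\theta_k$, the numbers $\ln\theta_k(x_k)$ carry no such information. To our knowledge, the conjecture has remained open for Sontag's kinetics.

*We prove it for these kinetics, and for a larger class.* The functions $\theta_k$ may saturate, and they need no smoothness or integrability. We also determine the behavior of solutions that start on the boundary, and give necessary and sufficient conditions for Sontag's feedback law to stabilize. It is then natural to ask whether any convex free energy would do, as in Marcelin–De Donder kinetics [7]. We show that the answer is no, even under detailed balance.

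Several ideas are borrowed. The entropy function is that of [11, 18]. Linear Lyapunov functions attached to orderings of the complexes appear in [3, 4, 17]. From [15] we take the use of an arbitrary, discontinuous tolerance on slopes and the estimate of fluxes across cuts. The new ingredient is a fixed point lemma without continuity hypotheses, which replaces the construction of invariant polytopes. Its proof uses a potential similar to the pseudo-potentials of game theory [6]. The argument relies on compactness and gives no explicit value for our constant.

Section 2 states the results, and Section 3 returns to the example. Section 4 contains the fixed point lemma. Sections 5 and 6 treat interior equilibria and the boundary, Section 7 proves the stability theorems, and Section 8 gives the counterexample.

## 2 Definitions and Statements of Main Results

We use the following notation:

- $\mathbb R_+$ and $\mathbb R_{\ge0}$ are the positive and the nonnegative reals;
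- $|x|=\max_k|x_k|$, and $\|x\|$ is the Euclidean norm;
- $\operatorname{supp}x=\{k: x_k\ne0\}$, and $e_1,\dots,e_n$ is the canonical basis.

The data are *complexes* $b_1,\dots,b_m\in\mathbb R^n$, not necessarily distinct, constants $a_{ij}\ge0$, and functions $\theta_k$. Throughout, *each $\theta_k:\mathbb R_+\to\mathbb R_+$ is continuous and strictly increasing, with $\theta_k(0+)=0$.* Put $\rho_k=\ln\theta_k$ and $\rho(x)=(\rho_k(x_k))_k$. The system is

$$
\dot x=f(x)=\sum_{i,j}a_{ij}\,\theta_1(x_1)^{b_{1j}}\cdots\theta_n(x_n)^{b_{nj}}(b_i-b_j)=\sum_{i,j}a_{ij}\,e^{\langle b_j,\rho(x)\rangle}(b_i-b_j).\tag{1}
$$

If its solutions are not unique, our statements apply to all of them.

There is an edge $j\to i$ when $a_{ij}>0$ and $i\neq j$. The connected components $\mathcal L_\ell$ of this graph are the *linkage classes*. We assume that each is strongly connected (*weak reversibility*). Let $\mathcal D$ be the span of the vectors $b_i-b_j$ over all edges. A *positive class* is a set $S=(p+\mathcal D)\cap\mathbb R^n_{\ge0}$ with $p\in\mathbb R^n_+$.

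We call $z\in\mathbb R^n$ a *balancing vector* if the numbers $c_{ij}=a_{ij}e^{\langle b_j,z\rangle}$ satisfy

$$
\sum_jc_{ij}=\sum_jc_{ji}\qquad\text{for all }i.\tag{2}
$$

A point $\bar x\in\mathbb R^n_+$ is a *complex balanced equilibrium* if $\rho(\bar x)$ is a balancing vector. Networks of deficiency zero have a balancing vector for all rate constants [9]. If the $\theta_k$ are unbounded, they therefore have a complex balanced equilibrium. This covers the setting of [18, Theorem 2].

**Theorem 1** *Suppose that (1) has a complex balanced equilibrium, and let $S$ be a positive class.*

a. *There is exactly one equilibrium $\bar x_S$ in $S\cap\mathbb R^n_+$.*

b. *Every maximal solution starting in $S\cap\mathbb R_+^n$ is defined and positive for all $t\ge0$, and converges to $\bar x_S$.*

c. *There is a constant $C$, depending only on $b_1,\dots,b_m$, such that these solutions satisfy*
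$$|\rho(x(t))-\rho(\bar x_S)|\le C\,|\rho(x(0))-\rho(\bar x_S)|\qquad(t\ge0).$$

When the $\theta_k$ saturate, the existence of an equilibrium does have to be assumed, as $\dot x=2-x/(1+x)$ shows.

To consider initial states on the boundary, we add the conditions that [18] uses for uniqueness of solutions:

(L) each $\theta_k$ is locally Lipschitz on $\mathbb R_{\ge0}$, and each entry of each $b_j$ is $0$ or at least $1$.

For $I\subseteq\{1,\dots,n\}$, let $\operatorname{cl}I$ be the smallest set containing $I$ such that, for each edge $j\to i$, if it contains $\operatorname{supp}b_j$ then it contains $\operatorname{supp}b_i$.

**Theorem 2** *Assume (L), and suppose that (1) has a complex balanced equilibrium. The solution starting at any $\xi\in\mathbb R^n_{\ge0}$ converges to a single equilibrium, whose support is $\operatorname{cl}(\operatorname{supp}\xi)$. If $\xi$ lies in a positive class $S$, the limit is $\bar x_S$ exactly when $\operatorname{cl}(\operatorname{supp}\xi)=\{1,\dots,n\}$.*

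In the single linkage class setting of [18], the last condition says that $\xi$ is not itself a boundary equilibrium [18, Proposition 6.3].

**Robustness**

Let $g_\ell\ge0$ and $u_{ij}$ be measurable functions of time, and consider

$$
\dot x=\sum_\ell g_\ell(t)\sum_{i,j\in\mathcal L_\ell}e^{u_{ij}(t)}a_{ij}\,e^{\langle b_j,\rho(x)\rangle}(b_i-b_j).\tag{3}
$$

A solution is a locally absolutely continuous curve in $\mathbb R^n_+$ satisfying (3) almost everywhere. The factors $g_\ell$ may be functions of the state evaluated along the solution. They then account, for example, for the denominators in reversible Michaelis–Menten laws.

**Theorem 3** *There is a constant $C$, depending only on $b_1,\dots,b_m$, with the following properties.*

a. *If $z$ is a balancing vector and $|u(t)|\le d$ for all $t$, then every solution of (3) satisfies*
$$|\rho(x(t))-z|\le C\max\{|\rho(x(0))-z|,\ d\}.$$

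b. *Suppose that (1) has a complex balanced equilibrium, that $u$ is bounded, and that $\int_t^\infty g_\ell=\infty$ for all $t$ and $\ell$. Then every bounded solution of (3) on $[0,\infty)$, in a positive class $S$, satisfies*
$$\limsup_{t\to\infty}|\rho(x(t))-\rho(\bar x_S)|\le C\limsup_{t\to\infty}|u(t)|.$$
*Boundedness of the solution is automatic if all $\theta_k$ are unbounded, or if $u\equiv0$.*

The disturbance $u$ need not be small, so this also covers networks that are not balanced.

**Corollary 2.1** *Consider any weakly reversible system (1) whose edge coefficients vary measurably in time within a compact subset of $\mathbb R_+$. Every maximal positive solution is defined for all $t\ge0$ and has $\inf_t x_k(t)>0$ for each $k$. If the $\theta_k$ are unbounded, each positive class has a compact subset of $\mathbb R^n_+$ in which all its positive solutions eventually remain.*

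**Feedback stabilization**

Fix a complex balanced equilibrium $\bar x$, a set $I$ of controlled species, and gains $\gamma_k>0$. As in [18, Theorem 3], consider

$$
\dot x=f(x)+\sum_{k\in I}\gamma_k(\bar x_k-x_k)e_k.\tag{4}
$$

**Theorem 4** *Assume (L). The point $\bar x$ is globally asymptotically stable for (4) on $\mathbb R^n_+$ if and only if $\mathcal D+\operatorname{span}\{e_k:k\in I\}=\mathbb R^n$. It is so on $\mathbb R^n_{\ge0}$ if and only if, in addition, $\operatorname{cl}I=\{1,\dots,n\}$.*

**The role of the product form**

The map $\rho$ is the gradient of a convex function that is a sum of functions of one variable. Marcelin–De Donder kinetics replaces it by the gradient of a general convex free energy.

**Theorem 5** *There exist six reversible reactions among $24$ species, with nonnegative integer complexes and all rate constants equal to $1$, and a function $\tilde F:\mathbb R^{24}_+\to\mathbb R$, such that:*

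a. *$\tilde F$ is smooth with positive definite Hessian, grows superlinearly, and extends continuously to $\mathbb R^{24}_{\ge0}$. Moreover, $\partial_k\tilde F(x)\to-\infty$ whenever $x_k\to0$ with $x$ bounded.*

b. *System (1), with $\nabla\tilde F$ in place of $\rho$, has a positive solution that converges to the boundary as $t\to\infty$. Its class contains a positive point where $\nabla\tilde F=0$, at which every reaction is in balance.*

## 3 The Proofreading Model with Receptor Renewal

The opening example has two linkage classes: McKeithan's network, and $T\rightleftharpoons2T$. The balance equations reduce to

$$\hat T=k_+/k_-,\qquad \hat C_i=\kappa_i\hat T\hat M,$$

where the $\kappa_i>0$ depend only on the rate constants. Suppose that $k_+/k_-$ is in the range of $\theta_T$. Taking $M$ small then produces a complex balanced equilibrium, however strongly the other functions saturate.

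The positive classes are the sets $M+\sum C_i=M^*>0$. Each contains the boundary equilibrium $T=C_i=0$, so the global criterion of [18] does not apply. By Theorem 1, all positive solutions in the class nevertheless converge to its positive equilibrium. Under (L), Theorem 2 extends this to every initial state in the class except that one boundary point. By Theorem 4, controlling $M$ alone stabilizes any chosen positive equilibrium on the open orthant. Controlling $M$ and $T$ stabilizes it on the closed orthant.

## 4 Some Preliminary Facts

Let $Q=[-1,1]^n$. We shall show that every compact set has a supporting hyperplane whose normal is close to the normalized value of $\rho$ at the points of contact, uniformly in $\rho$. To get uniformity we work in an ordered field $\mathbb F\supseteq\mathbb R$, which will be an ultrapower.

For $a\in\mathbb F$, put $\operatorname{st}a=\sup\{t\in\mathbb R:t\le a\}\in[-\infty,\infty]$. For $\sigma>0$ in $\mathbb F$, write $a=O(\sigma)$ if $\operatorname{st}(a/\sigma)$ is finite, and $a=o(\sigma)$ if it is zero.

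### 4.1 A Fixed Point Lemma

**Lemma 4.1** *Let $x:Q\to\mathbb F^n$ and $T:Q\to Q$ be maps, and let $\xi_k:[-1,1]\to\mathbb F$ be nondecreasing. Suppose that for all $q,r\in Q$ and all $k$:*

(A) $\langle r,x(q)\rangle\le\langle r,x(r)\rangle$;

(B) *$\xi_k(t)<x_k(q)$ if $t<T_k(q)$, and $\xi_k(t)>x_k(q)$ if $t>T_k(q)$.*

*Then $T$ has a fixed point.*

*Proof.* Suppose not. By Zorn's lemma there is a minimal nonempty compact set $Z\subseteq Q$ with $T(Z)\subseteq Z$. We shall construct a potential that minimality forces to be constant on $Z$, although it cannot be.

*Step 1: nodes and bands.* Let $[\alpha_k,\beta_k]$ be the convex hull of the $k$-th projection of $Z$. A point of this interval is *crossed* if it lies strictly between $q_k$ and $T_k(q)$ for some $q\in Z$. Otherwise it is a *node*. The nodes form a closed set containing $\alpha_k$ and $\beta_k$.

Let $s<\beta_k$ be a node. The set $Z\cap\{r_k\le s\}$ is a nonempty proper compact subset of $Z$, so it is not invariant. Hence $q_k\le s<T_k(q)$ for some $q\in Z$. Since $s$ is a node, $q_k=s$, and all of $(s,T_k(q))$ is crossed. The same argument applies on the left. So the nodes are isolated, and there are finitely many.

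The open intervals between consecutive nodes are the *bands*. If $q\in Z$ and $q_k\ne T_k(q)$, these two numbers lie in the closure of one band. For $t$ in a band, let $m_k(t)$ be the midpoint of that band and put
$$\eta_k(t)=\xi_k(t)-\xi_k(m_k(t)).$$
We write just $m_k$ when the band is clear. For $r,q\in Z$ define
$$
L(r,q)=\langle r,x(q)\rangle-\sum_k\int_{\alpha_k}^{r_k}\xi_k(m_k(t))\,dt,\qquad H(r)=L(r,r).
$$
The integrands are step functions, so the integrals are finite sums in $\mathbb F$. By (A), $L(r,q)\le H(r)$. If for each $k$ the numbers $r_k,r_k'$ are equal or lie in the closure of one band, then
$$
L(r',q)-L(r,q)=\sum_k(r_k'-r_k)\big(x_k(q)-\xi_k(m_k)\big).\tag{5}
$$

Let $p=T(q)$ and $r\in Z$. Suppose that for each $k$ with $p_k\neq r_k$ we have a point $t_k$ in a band whose closure contains $r_k$, with $p_k$ strictly between $t_k$ and $r_k$. Then (5) and (B) give
$$
H(r)\ge L(r,q)\ge L(p,q)-\sum_{k:\,p_k\ne r_k}|r_k-p_k|\,|\eta_k(t_k)|.\tag{6}
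$$

*Step 2: the available scales.* Let $\mathcal G$ be the set of nonzero elements of either form
$$
|H(r)-H(r')|,\qquad |x_k(q)-\xi_k(t)|,
$$
where $q,r,r'\in Z$ and $t$ is strictly between $q_k$ and $T_k(q)$. It is nonempty by (B), since $T$ has no fixed point. Let $\mathcal B$ be the real vector space of elements that are $O(\sigma)$ for some $\sigma\in\mathcal G$.

Every point of a band is crossed, so $\xi_k$ is locally constant modulo $\mathcal B$ on each band. Bands are connected, and therefore
$$
\eta_k(t)\in\mathcal B,\qquad x_k(q)-\xi_k(m_k)\in\mathcal B\quad\text{when }q_k\ne T_k(q).\tag{7}
$$
In the second formula the band is the one crossed by $q$.

For $r\in Z$, choose $\varepsilon>0$ so that each $[r_k-\varepsilon,r_k+\varepsilon]$ contains no node except possibly $r_k$. Apply (6) with $t_k=r_k\pm\varepsilon$. It shows that $L(T(q),q)-H(r)$ is bounded above by one element of $\mathcal B$, for all $q\in Z$ with $|T(q)-r|<\varepsilon$. Cover $Z$ by finitely many such neighborhoods. Since differences of $H$ lie in $\mathcal B$, for each $r^0\in Z$ there is $\sigma_0\in\mathcal B$ with
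$$
L(T(q),q)-H(r^0)\le\sigma_0\qquad\text{for all }q\in Z.\tag{8}
$$

*Step 3: choice of a scale.* Split each band at its midpoint. Call a half *wild* if the integral of $|\operatorname{st}(\eta_k/\sigma)|$ over it is infinite for every $\sigma\in\mathcal G$. To a wild upper half of a band $(a,b)$ associate the half-space $\{r_k<b\}$. To a wild lower half associate $\{r_k>a\}$.

The part of $Z$ in such a half-space is invariant. Indeed, suppose that $q_k<b\le T_k(q)$. Then $T_k(q)=b$ and $q_k\ge a$. By (B), on the upper half we have $0\le\eta_k(t)<x_k(q)-\xi_k(m_k)$. The right side lies in $\mathcal B$ by (7), so this half is not wild. Lower halves are symmetric.

Choose $r^0\in Z$ in as many of these half-spaces as possible. Let $Y$ consist of the points of $Z$ lying in exactly the same ones. Then $T(Y)\subseteq Y$. Now fix $\sigma\in\mathcal G$ so large that, with $\varphi_k=\operatorname{st}(\eta_k/\sigma)$:

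- $\varphi_k$ is integrable on each half-band that is not wild;
- $\varphi_k(r^0_k)$ is finite whenever $r_k^0$ is not a node;
- the element $\sigma_0$ in (8) is $O(\sigma)$.

On each band, $\varphi_k$ is nondecreasing and vanishes at the midpoint. For $r\in Y$ put
$$
\Phi(r)=\sum_k\Phi_k(r_k),\qquad\Phi_k(r_k)=\int_{r_k^0}^{r_k}\varphi_k(t)\,dt.
$$
If the interval of integration meets a wild half, it does not reach the node at the end of that half. The contribution of the half is nonnegative, possibly $+\infty$, when we move away from the midpoint. It is at most $2|\varphi_k(r^0_k)|$ in size when we move from $r^0_k$ toward the midpoint. Thus each $\Phi_k$ is bounded below and lower semicontinuous. It tends to $+\infty$ as $r_k$ approaches such a node from within the wild half. Consequently the sets $\{r\in Y:\Phi(r)\le\text{const}\}$ are closed.

*Step 4: the potential.* Write $[a]=\operatorname{st}\big((a-H(r^0))/\sigma\big)$. For $q\in Y$ with $\Phi(q)<\infty$, let
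$$w(q)=[H(q)]-\Phi(q).$$
For $c\in\mathbb R$, let $Z_c$ be the set of such $q$ with $w(q)\ge c$. We claim that *the closure of $T(Z_c)$ is contained in $Z_c$.*

Let $q\in Z_c$ and $p=T(q)\in Y$. When $p_k\ne q_k$, put $y_k=\operatorname{st}\big((x_k(q)-\xi_k(m_k))/\sigma\big)$. By (B), we have $\varphi_k(t)\le y_k$ if $q_k<t<p_k$, and $\varphi_k(t)\ge y_k$ if $p_k<t<q_k$. Hence
$$(p_k-q_k)y_k\ge\Phi_k(p_k)-\Phi_k(q_k)>-\infty.$$
Also $[H(q)]>-\infty$, while $[L(p,q)]<\infty$ by (8). It follows from (5) that $[H(q)]$, the $y_k$ and $\Phi(p)$ are all finite, and that
$$
w(p)\ge[L(p,q)]-\Phi(p)=w(q)+\sum_k\int_{q_k}^{p_k}\big(y_k-\varphi_k(t)\big)\,dt\ge c.\tag{9}
$$
Each integral here is nonnegative. In particular $p\in Z_c$.

Next let $q^\nu\in Z_c$ and $p^\nu=T(q^\nu)\to r$. By (8) and (9), $\Phi(p^\nu)$ is bounded above. So $r\in Y$ and $\Phi(r)\le\liminf\Phi(p^\nu)$. Pass to a subsequence so that, for each $k$, either $p_k^\nu=r_k$ for all $\nu$, or all $p_k^\nu$ lie in one band and on one side of $r_k$. In the second case $\varphi_k$ is integrable between $p_k^1$ and $r_k$. Choose $t_k$ strictly between them with $\varphi_k(t_k)$ finite. For large $\nu$, (6) and (9) give
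$$
[H(r)]\ge c+\Phi(p^\nu)-\sum_{k:\,p_k^\nu\ne r_k}|r_k-p_k^\nu|\,|\varphi_k(t_k)|.
$$
Letting $\nu\to\infty$ gives $w(r)\ge c$, which proves the claim.

*Step 5: the contradiction.* By the claim, the closure of $T(Z_c)$ is compact and invariant. Minimality gives $Z_c=Z$ whenever $Z_c$ is nonempty. Since $r^0\in Z_0$, the function $w$ is defined and finite on all of $Z$. Taking $c$ to be any of its values shows that $w\equiv0$.

All the integrals in (9) therefore vanish. By monotonicity, $\varphi_k(t)=y_k$ for every $t$ strictly between $q_k$ and $T_k(q)$. Thus every element of $\mathcal G$ of the second form is $o(\sigma)$. Moreover $\varphi_k$ is locally constant on each band, hence zero. So $\Phi\equiv0$ and $[H]\equiv0$, and every element of the first form is $o(\sigma)$ as well. This is impossible, because $\sigma\in\mathcal G$. ∎

### 4.2 A Uniform Supporting Hyperplane Property

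Call a map $p:K\to Q$, with $K\subseteq\mathbb R^n$, *monotone* if $p_k(x)<p_k(x')$ implies $x_k<x'_k$ for each $k$.

**Proposition 4.2** *For every function $E:Q\setminus\{0\}\to\mathbb R_+$ there is a finite set $\Lambda\subseteq Q\setminus\{0\}$ with the following property. Let $K\subseteq\mathbb R^n$ be compact, and let $p:K\to Q$ be monotone, with $|p|=1$ somewhere on $K$. Then for some $r\in\Lambda$, every maximizer $x$ of $\langle r,\cdot\rangle$ on $K$ satisfies $|p(x)-r|<E(r)$.*

*Proof.* Suppose not, and put $E(0)=1$. For each finite $\Lambda\subseteq Q$ containing $0$, choose a pair $K,p$ for which $\Lambda\setminus\{0\}$ fails. For every $r\in\Lambda$ there is then a maximizer $x^\Lambda(r)$ of $\langle r,\cdot\rangle$ such that $T^\Lambda(r):=p(x^\Lambda(r))$ satisfies $|T^\Lambda(r)-r|\ge E(r)$. For $r=0$, take a point where $|p|=1$.

Given $k$ and $t$, split the numbers $x_k^\Lambda(q)$, $q\in\Lambda$, into those with $T_k^\Lambda(q)\le t$ and the others. By monotonicity, the first group lies strictly below the second. Adjoin to the first group a fixed number below all the $x_k^\Lambda(q)$, and to the second a fixed number above them all. Let $\xi_k^\Lambda(t)$ be the midpoint of the gap between the groups. It is nondecreasing in $t$.

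Take an ultrafilter on the family of these sets $\Lambda$ that contains $\{\Lambda:r\in\Lambda\}$ for each $r\in Q$. Let $\mathbb F$ be the corresponding ultrapower of $\mathbb R$. The families $x^\Lambda(r)$ and $\xi^\Lambda_k(t)$ define $x(r)\in\mathbb F^n$ and $\xi_k(t)\in\mathbb F$. Let $T(r)\in Q$ be the ultralimit of $T^\Lambda(r)$. Then (A) and (B) hold, but $|T(r)-r|\ge E(r)>0$ for all $r$. This contradicts Lemma 4.1. ∎

## 5 Interior Equilibria

Let $x^*$ be a complex balanced equilibrium and $z=\rho(x^*)$. Define
$$
V(x)=\sum_k\int_{x_k^*}^{x_k}\big(\rho_k(s)-z_k\big)\,ds\in[0,\infty]\qquad(x\in\mathbb R^n_{\ge0}).
$$
This function is convex and lower semicontinuous. It is finite on $\mathbb R^n_+$ and tends to infinity with $|x|$.

**Lemma 5.1** *Each positive class $S$ contains a complex balanced equilibrium $\bar x_S$. When $u\equiv0$, the function $V$ is nonincreasing along solutions of (3), which are therefore bounded.*

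*Proof.* Let $\bar x_S$ minimize $V$ on $S$. Suppose that it lies on the boundary, and join it by a segment to a positive point of $S$. Since $\rho_k(0+)=-\infty$, the derivative of $V$ along the segment tends to $-\infty$ at $\bar x_S$, which contradicts minimality. Hence $\bar x_S$ is positive, and $\rho(\bar x_S)-z\in\mathcal D^\perp$. Replacing $z$ by $\rho(\bar x_S)$ multiplies the $c_{ij}$ by a constant on each linkage class, so (2) is preserved.

Put $q_j=\langle b_j,\rho(x)-z\rangle$. By convexity of the exponential and (2),
$$
\dot V=\sum_\ell g_\ell\sum_{i,j\in\mathcal L_\ell}c_{ij}e^{q_j}(q_i-q_j)\le\sum_\ell g_\ell\sum_{i,j\in\mathcal L_\ell}c_{ij}(e^{q_i}-e^{q_j})=0.\qquad∎
$$

## 6 Invariance and the Boundary

Under (L), the vector field is locally Lipschitz on $\mathbb R^n_{\ge0}$, and $f_k\ge0$ where $x_k=0$. So the closed orthant is forward invariant, as in [18, Section 7].

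**Lemma 6.1** *Assume (L). Let $x(\cdot)$ solve (1) with $x(0)=\xi\in\mathbb R^n_{\ge0}$, and let $J=\operatorname{cl}(\operatorname{supp}\xi)$. Then $\operatorname{supp}x(t)=J$ for $t>0$. The coordinates in $J$ satisfy the system formed by those linkage classes whose complexes are all supported in $J$.*

*Proof.* By strong connectivity, either all or none of the complexes in a linkage class are supported in $J$. On the face $\{\operatorname{supp}x\subseteq J\}$, classes of the second kind have zero rates, and those of the first kind are tangent to the face. By uniqueness of solutions, the face is invariant.

On a compact time interval, (L) gives a constant $\kappa$ with
$$
\dot x_k\ge-\kappa x_k+\sum_{j:\,b_{kj}=0}\ \sum_i a_{ij}b_{ki}\prod_h\theta_h(x_h)^{b_{hj}}.
$$
So a positive coordinate stays positive. Also, if $j\to i$ is an edge and the species of $b_j$ are positive for $t>0$, then so are those of $b_i$. Induction along the construction of $J$ completes the proof. ∎

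## 7 Stability

### 7.1 A Flux Estimate

For $r\in Q\setminus\{0\}$, let $\gamma(r)$ be the least nonzero value of $|\langle r,b_i-b_j\rangle|$ over all pairs $i,j$, or $1$ if there is none. Put
$$
\beta=1+\max_{i,j}\sum_k|b_{ki}-b_{kj}|,\qquad E(r)=\min\Big\{\frac{|r|}2,\ \frac{\gamma(r)}{2\beta}\Big\}.
$$
Take $\Lambda$ from Proposition 4.2 for this $E$, and define
$$
C=\max_{r\in\Lambda}\ \max\Big\{\frac2{|r|},\ \frac4{\gamma(r)}\Big\}.
$$
This number depends only on the complexes.

**Lemma 7.1** *Let $z$ be a balancing vector, $r\in\Lambda$, $d\ge0$ and $M>Cd$. Write $p=\rho(x)-z$. Whenever $|p/M-r|<E(r)$ and $|u|\le d$, system (3) gives $\langle r,\dot x\rangle\le0$. If $\langle r,b_j\rangle$ is not constant on $\mathcal L_\ell$, then moreover $\langle r,\dot x\rangle\le-\kappa g_\ell$, with $\kappa>0$ independent of $x$ and $t$.*

*Proof.* By the choice of $E$,
$$
\langle r,b_i-b_j\rangle>0\quad\Longrightarrow\quad\langle p,b_i-b_j\rangle\ge M\gamma(r)/2>2d.\tag{10}
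$$
Fix $\ell$. For $\lambda\in\mathbb R$, let $U_\lambda=\{i\in\mathcal L_\ell:\langle r,b_i\rangle>\lambda\}$. Let $I_\lambda$ and $O_\lambda$ be the sums of $c_{ij}e^{u_{ij}+\langle b_j,p\rangle}$ over the edges $j\to i$ entering and leaving $U_\lambda$, respectively. The contribution of $\mathcal L_\ell$ to $\langle r,\dot x\rangle$ is
$$g_\ell\int_{\mathbb R}(I_\lambda-O_\lambda)\,d\lambda.$$

The integrand vanishes unless $U_\lambda$ is a nonempty proper subset of $\mathcal L_\ell$. In that case, by (2), the $c_{ij}$ on entering edges and those on leaving edges have the same sum $J_\lambda>0$. Put $q=\min_{j\in U_\lambda}\langle b_j,p\rangle$. By (10),
$$
O_\lambda\ge J_\lambda e^{q-d},\qquad I_\lambda\le J_\lambda e^{q-M\gamma(r)/2+d}.
$$
Thus $I_\lambda-O_\lambda$ is negative. It is bounded away from zero, because $|p|\le2M$. ∎

### 7.2 Main Stability Results

#### 7.2.1 Proof of Theorem 3

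For Part a, put $p(x)=\rho(x)-z$. Let $K=x([0,t_1])$ and $M=\max_K|p|$, and suppose that
$$M>C\max\{|p(x(0))|,d\}.$$
Proposition 4.2, applied to $p/M$, provides $r\in\Lambda$. The point $x(0)$ does not maximize $\langle r,\cdot\rangle$ on $K$, since
$$|p(x(0))/M-r|>|r|/2\ge E(r).$$
So the first time $t^*$ at which the maximum is attained is positive. The inequality $|p(x(t))/M-r|<E(r)$ holds at $t^*$, and by continuity it holds near $t^*$. By Lemma 7.1, $\langle r,x(t)\rangle$ is nonincreasing there. The maximum is thus attained before $t^*$, a contradiction.

For Part b, take $z=\rho(\bar x_S)$. The last assertion of the theorem follows from Part a and Lemma 5.1. By Part a, the $\omega$-limit set $\Omega$ of a bounded solution is a compact subset of $\mathbb R^n_+$. Let $M=\max_\Omega|p|$. If the estimate fails, we can choose $d$ with $\limsup|u|<d<M/C$.

Apply Proposition 4.2 to $p/M$ on $K=\Omega\cup\{\bar x_S\}$, obtaining $r\in\Lambda$. Since $p(\bar x_S)=0$, the point $\bar x_S$ is not a maximizer. As $K\subseteq\bar x_S+\mathcal D$, it follows that $r\notin\mathcal D^\perp$. Hence $\langle r,b_j\rangle$ is nonconstant on some $\mathcal L_\ell$.

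Let $h=\max_\Omega\langle r,\cdot\rangle$. All maximizers lie in the open set $\{|p/M-r|<E(r)\}$. By compactness, there is $\varepsilon>0$ such that, for large $t$, the point $x(t)$ lies in this set whenever $\langle r,x(t)\rangle\ge h-\varepsilon$. At those times $\langle r,\dot x\rangle\le-\kappa g_\ell$. Since the integral of $g_\ell$ diverges, $\langle r,x(t)\rangle$ eventually falls to $h-\varepsilon$, and it cannot rise above that value again. This contradicts the definition of $h$. ∎

#### 7.2.2 Proof of Theorems 1 and 2 and Corollary 2.1

Take $g_\ell\equiv1$, $u\equiv0$ and $z=\rho(\bar x_S)$. Theorem 3a gives Part c of Theorem 1. Together with Lemma 5.1, it confines each positive solution to a compact subset of $\mathbb R^n_+$. So solutions are global, and Theorem 3b gives Part b. Applying Part b to constant solutions gives the uniqueness in Part a.

For Theorem 2, consider the reduced system in Lemma 6.1. The restriction of a complex balanced equilibrium to the coordinates in $J$ is complex balanced for it. Apply Theorem 1 to that system, starting at a small positive time. If $J$ is empty, the solution is constant.

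For Corollary 2.1, cover the edges by directed cycles, and weight each edge by the number of chosen cycles containing it. For these weights, $z=0$ is a balancing vector. The given system is then of the form (3), with $g_\ell\equiv1$ and $u$ bounded. Theorem 3a bounds $\rho(x(t))$. This keeps the solution away from the boundary and bounds its speed, so it is global. If the $\theta_k$ are unbounded, then $z=0$ is a value of $\rho$, and Theorem 3b gives the last assertion. ∎

#### 7.2.3 Proof of Theorem 4

Along a positive solution of (4), we can write
$$
\gamma_k(\bar x_k-x_k)=g_k(t)\Big(1-\frac{\theta_k(x_k)}{\theta_k(\bar x_k)}\Big),
$$
with $g_k$ positive and measurable. We put $g_k=1$ when $x_k=\bar x_k$. This term is the contribution of an extra linkage class $0\rightleftharpoons e_k$, balanced at $\rho(\bar x)$. So the solution satisfies (3) for an enlarged network, with $u\equiv0$.

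Theorem 3a and Lemma 5.1 give stability, boundedness and global existence. By (L), each $g_k$ is bounded below by a positive constant along the solution. If the spanning condition holds, the enlarged network has only one positive class, and Theorem 3b gives convergence to $\bar x$. If it fails, (4) conserves a nonzero linear function, so $\bar x$ cannot attract all positive solutions.

For a nonnegative initial state, the species in $I$ are positive for $t>0$. By the proof of Lemma 6.1, so are all those in $\operatorname{cl}I$. This proves sufficiency on the closed orthant. Conversely, the solution starting at $0$ remains supported in $\operatorname{cl}I$. ∎

## 8 A Free Energy That Is Not of Product Form

We prove Theorem 5. We first use four species and adjustable rate factors. We then generate these factors by catalysts.

### 8.1 Four Species

Let $x\in\mathbb R^4_+$, and read the indices $1,2,3$ modulo $3$. Put
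$$
\tau=x_1+x_2+x_3,\qquad y_i=x_i+\tau/3,\qquad\psi(s)=s\ln s,\qquad A_j=y_{j-1}+\psi(y_j).
$$
Let $\omega_1,\omega_2,\omega_3$ be independent random variables with a smooth even density supported in $[-\frac1{20},\frac1{20}]$. Define
$$
G=\mathbb E\max_j(A_j+\tau\omega_j)+2\tau,\qquad
F=\Gamma G+\sum_{i\le3}x_i\ln\frac{x_i}\tau+\psi(x_4)+14\Gamma x_4+\|x\|^2,
$$
where $\Gamma\ge3$ is chosen below. Both functions are smooth and convex, and they extend continuously to the closed orthant. We have
$$
\nabla G=\sum_jw_j\nabla A_j+(2+\epsilon)\nabla\tau,
$$
where $w_j$ is the probability that $j$ attains the maximum, and $|\epsilon|\le\frac1{20}$. If $A_j$ exceeds the other two by at least $\tau/10$, then $w_j=1$ and $\epsilon=0$.

Write $\mu=\nabla F$. Since $\tau/3\le y_j\le4\tau/3$, for $\tau\le1$ and $i\le3$ we have
$$
\tfrac43\ln\tau-O(1)\le\partial_iG\le\tfrac13\ln\tau+O(1).
$$
It follows that $\mu_k\le\ln x_k+O(1)$ on bounded sets, for all four $k$. Since $F$ grows superlinearly, it has a minimizer $x^*$. This point is positive, because $F$ decreases in the direction $(1,1,1,1)$ from any boundary point.

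The six reactions $b_\ell\rightleftharpoons b_\ell'$ are
$$
X_{i+1}+X_{i+2}\rightleftharpoons5X_i,\qquad X_4+X_{i+1}+X_{i+2}\rightleftharpoons5X_i\qquad(i=1,2,3).
$$
Their vectors are $v_i=5e_i-e_{i+1}-e_{i+2}$ and $v_i-e_4$, and these span $\mathbb R^4$. Their net rates are $J_\ell=e^{\langle b_\ell,\mu\rangle}-e^{\langle b'_\ell,\mu\rangle}$. Moving by $v_i$ increases $y_i$ by $6$ and leaves the other $y_j$ fixed. Hence, when all $y_j<1/e$,
$$
\partial_{v_i}G=6\big(w_{i+1}+w_i(\ln y_i+1)\big)+3(2+\epsilon)\le13.\tag{11}
$$
This derivative equals $6$ if $A_{i-1}$ exceeds the other two by at least $\tau/10$.

*A path to the boundary.* Take $s_0>0$ small, and define $s_{\nu+1}\in(0,s_\nu)$ by
$$\psi(s_{\nu+1})=\psi(s_\nu)+s_\nu/2.$$
Then $s_\nu\to0$ and $\sum s_\nu=-2\psi(s_0)$. The ratios $s_{\nu+1}/s_\nu$ are uniformly close to $1$ when $s_0$ is small. Stage $\nu\ge1$ of the path starts at
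$$
(y_\nu,y_{\nu+1},y_{\nu+2})=(s_\nu,\,2s_{\nu-1},\,2s_\nu).
$$
Its first leg lowers $y_{\nu+1}$ to $s_{\nu+1}$, moving along $-v_{\nu+1}$. Its second leg raises $y_\nu$ to $2s_{\nu+1}$, moving along $v_\nu-e_4$. It ends where stage $\nu+1$ starts.

Say that $x$ is *near* a leg of stage $\nu$ if $y$ is within $s_\nu^2$ of that leg and $x_4\in[\frac12,1]$. For small $s_0$, such points satisfy $\tau\le4s_\nu$ and
$$x_i=(5y_i-y_{i+1}-y_{i+2})/6\ge s_\nu/10\qquad(i\le3).$$
On a first leg, $A_\nu=2s_\nu+\psi(s_\nu)$, whereas
$$
A_{\nu+1}\le s_\nu+\psi(s_{\nu+1})=A_\nu-s_\nu/2,\qquad A_{\nu+2}\le2s_{\nu-1}+\psi(2s_\nu)\le A_\nu-s_\nu/2.
$$
Near that leg, $A_\nu$ therefore exceeds the other two by at least $\tau/10$.

Near all legs, the gradient of $F-\Gamma G-14\Gamma x_4$ is bounded by an absolute constant. By (11), we can fix $\Gamma$ so that
$$
\langle\mu,v_{\nu+1}\rangle\ge1\ \text{ near first legs},\qquad\langle\mu,v_i-e_4\rangle\le-1\ \text{ near all legs, for all }i.
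$$
Thus the reaction intended for each leg runs in the intended direction. The bounds on $\nabla G$ give a constant $C_1$, independent of small $s_0$, such that near a leg
$$
|J_{\rm intended}|\ge s_\nu^{C_1},\qquad|J_\ell|\le C_1\ \text{ for all }\ell,\qquad\mu_1+\mu_2+\mu_3\le\ln s_\nu.
$$

*Following the path.* Fix an integer $L\ge22(C_1+3)$. For a positive probability vector $\lambda\in\mathbb R^6$, consider
$$
\dot x=\sum_{\ell=1}^6\exp\Big(L\big(\tfrac1{12}+\tfrac{\lambda_\ell}2\big)(\mu_1+\mu_2+\mu_3)\Big)\,J_\ell(x)\,(b_\ell'-b_\ell).\tag{12}
$$
Start at the beginning of stage $1$, with $x_4=1$. On each leg, use $\lambda_\ell=1/11$ for the intended reaction and $\lambda_\ell=2/11$ for the others. The other exponential factors are then at most $s_\nu^{L/22}$ times the intended one. So the other speeds are $O(s_\nu^3)$ times the intended speed.

End the leg when its moving coordinate reaches the prescribed final value. Meanwhile the other $y_i$ drift by $O(s_\nu^4)$. Between legs, change $\lambda$ smoothly, over a time so short that $x$ moves by less than $s_\nu^4$. Each $y_i$ is the moving coordinate on every third leg, so these errors do not accumulate. Also $\dot x_4<0$, and $x_4$ decreases by $O(s_\nu)$ per stage. If $s_0$ is small, induction shows that the solution stays near the path at all stages.

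Each leg has length at least $s_\nu/2$ in $y$, and the speed is $O(s_\nu^{L/12})$. So each leg takes at least unit time. The solution is therefore defined for all $t\ge0$, and it converges to a point $(0,0,0,x_4^\infty)$.

Since $\dot x_4<0$ and $\tau\to0$, this solution is a properly embedded smooth curve in $\mathbb R_+^4$. Extend the functions $\ln\lambda_\ell$ smoothly from the curve to $\mathbb R^4_+$, and normalize. We may thus regard $\lambda$ in (12) as a smooth function of $x$.

### 8.2 Constant Rate Coefficients

Write $X=(x^1,\dots,x^6)\in(\mathbb R^4_+)^6$. Let $x^0$ be the average of the six blocks, and put $P_\ell X=(x^0+x^\ell)/2$. Define
$$
\tilde F(X)=\delta\ln\sum_\ell\lambda_\ell\,e^{F(P_\ell X)/\delta}+\sum_{\ell,k}x_k^\ell\ln\frac{x_k^\ell}{x^0_k}+\sum_\ell\|x^\ell-x^0\|^2,
$$
where $\lambda$ and $\delta$ are evaluated at $x^0$. Here $\delta=\sum_\alpha c_\alpha\chi_\alpha$, where $\{\chi_\alpha\}$ is a smooth, locally finite partition of unity on $\mathbb R^4_+$ with compact supports. We choose $c_\alpha>0$ so small that the series for $\delta$ and for each $\delta\ln\lambda_\ell$ converge in $C^2$, with norms at most a small $\varepsilon$. These functions extend continuously by zero to the boundary.

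The first term of $\tilde F$ is $\Theta(a,\delta)=\delta\ln\sum_\ell e^{a_\ell/\delta}$, evaluated at $a_\ell=F(P_\ell X)+\delta\ln\lambda_\ell$. The function $\Theta$ is convex, $\partial\Theta/\partial a$ is a probability vector, and $0\le\partial\Theta/\partial\delta\le\ln6$. So the Hessian of this term is at least a convex combination of the Hessians of the $F\circ P_\ell$, minus $O(\varepsilon)$. The second term of $\tilde F$ is convex. Each quadratic form $\|P_\ell X\|^2+\sum_j\|x^j-x^0\|^2$ is positive definite. Hence $\tilde F$ has positive definite Hessian for small $\varepsilon$.

Continuity up to the boundary and superlinear growth are inherited from $F$. Finally, on bounded sets,
$$
\frac{\partial\tilde F}{\partial x^\ell_k}\le\tfrac1{12}\ln x_k^0+\ln\frac{x_k^\ell}{x^0_k}+O(1).
$$
The right side tends to $-\infty$ as $x_k^\ell\to0$. This proves Part a.

At a diagonal point $X=(x,\dots,x)$, the last two terms of $\tilde F$ have zero gradient. The derivatives of $\delta$ and $\lambda$ contribute nothing either, because $\sum\lambda_\ell=1$ and all the $F(P_\ell X)$ are equal. Thus
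$$
\partial\tilde F/\partial x^\ell=\big(\tfrac1{12}+\tfrac{\lambda_\ell}2\big)\mu(x),
$$
and these six coefficients add up to $1$.

Let the $\ell$-th reaction of the large network be $(b_\ell,\dots,b_\ell)\rightleftharpoons(b_\ell',\dots,b_\ell')$, with $L(e_1+e_2+e_3)$ added to the $\ell$-th block on both sides. Give both directions rate constant $1$. The diagonal is then a class, and the equations on it are exactly (12). It contains the solution constructed above. It also contains $(x^*,\dots,x^*)$, where $\nabla\tilde F=0$. This proves Part b. ∎
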